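\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\eb{{\mathbf e}}
\def\Cc{{\mathcal C}}
\def\Kc{{\mathcal K}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\def\hs{\operatorname{hol}_{\triangle}}
\def\hg{\operatorname{hol}_{\mathrm{gp}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Hollow simplicial polytopes \\ attaining Doignon's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial integral polytope of dimension $d$ without interior integer points
has at most $2^d$ vertices. Arun and Dillon, who gave examples with $2d$ vertices,
asked whether the maximum is exponential in $d$.
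We prove that it is $(1-o(1))2^d$, and that it equals $2^d$ for infinitely many $d$.
We also show that the maximum becomes $d^{2+o(1)}$
when the vertices are required to be in general position.
\end{abstract}

\maketitle

\section*{Introduction}

Integral polytopes without interior integer points have received much attention;
see, e.g., \cite{AD}, \cite{CS}, \cite{Kan} and \cite{NZ}.
Most of this work concerns their classification and their width.
Arun and Dillon \cite{AD} asked how many vertices they can have.
We will see that, even for simplicial polytopes, the answer is as large as
Doignon's theorem permits.

Let us fix the terminology.
An {\em integral polytope} is the convex hull $\Pc \subset \RR^d$ of a finite subset of $\ZZ^d$.
We assume that $\dim \Pc = d$.
It is {\em hollow} if its interior contains no integer point,
and {\em empty} if its only integer points are its vertices.
It is {\em simplicial} if all its facets are simplices.
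Its vertices are {\em in general position} if no $d+1$ of them lie on a hyperplane.

For $d \geq 3$, a hollow polytope can have arbitrarily many vertices.
Following \cite{AD}, we write $\hs(\ZZ^d)$ for the maximal number of vertices of
a hollow simplicial integral polytope in $\RR^d$, and $\hg(\ZZ^d)$ for the maximal
number of vertices of a hollow integral polytope whose vertices are in general position.
The following facts are known.
\begin{itemize}
\item (Doignon \cite{Doi}) If every $2^d$ or fewer members of a finite family of convex sets
in $\RR^d$ have a common integer point, then so does the whole family.
\item $2d \leq \hs(\ZZ^d) \leq 2^d$ (\cite[Section 2]{AD}).
\item $d+1 \leq \hg(\ZZ^d) = O(d^2 (\log d)^3)$ (\cite[Section 2]{AD}).
The upper bound rests on the flatness theorem of Reis and Rothvoss \cite{RR}.
\end{itemize}
The inequality $\hs(\ZZ^d) \leq 2^d$ can be seen as follows.
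If the vertex set $V$ has more than $2^d$ elements, then Doignon's theorem gives an integer point
lying in $\conv(V \setminus \{v\})$ for every $v \in V$.
Such a point cannot be in the relative interior of a face which is a simplex.

As far as we know, the two linear lower bounds above have not been improved.
Subsets of the unit cube are of no help here, since a simplicial polytope whose vertices
lie on two parallel hyperplanes has at most $2d$ vertices.
Arun and Dillon pose the following problem.

\begin{Problem}\label{prob}{\em (\cite[Section 4, Problem 1]{AD})}
Does $\hs(\ZZ^d)$ grow exponentially in $d$?
More generally, improve the asymptotic bounds for $\hs(\ZZ^d)$ and $\hg(\ZZ^d)$.
\end{Problem}

We answer Problem \ref{prob} by proving that
$$\hs(\ZZ^d)=(1-o(1))\,2^d \qquad \text{and} \qquad \hg(\ZZ^d)=d^{2+o(1)}.$$
(See Theorems \ref{main} and \ref{gp}.)
Moreover, Theorem \ref{exact} gives $\hs(\ZZ^d)=2^d$ for every sufficiently large $d$
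which is the order of a skew Hadamard matrix.

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix,
$\eb_1,\ldots,\eb_d$ are the unit coordinate vectors, and $\log$ is the natural logarithm.
All constants implied by $O(\cdot)$ are absolute.

\section{A family of empty simplicial polytopes}

Our first result covers all large dimensions.

\begin{Theorem}\label{main}
As $d \to \infty$, there exists an empty simplicial integral polytope of dimension $d$
with $(1-o(1))\,2^d$ vertices. In particular, $\hs(\ZZ^d)=(1-o(1))\,2^d$.
\end{Theorem}

In Sections 1 and 2 we apply the map $x \mapsto 2x-(1,\ldots,1)$.
The integer points then become the {\em odd vectors}, i.e.,
the vectors all of whose coordinates are odd integers.
The elements of $\{\pm 1\}^d$ are called {\em sign vectors}.

The classical example for the sharpness of Doignon's theorem is
the cross-polytope $\conv\{\pm d\eb_i\}$, which has a sign vector at the center of each facet.
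Its vertices are not odd vectors. We will move them to odd vectors by a skew-symmetric
perturbation, in such a way that almost every sign vector lies just beyond its facet.

\subsection{How to stack points on a cross-polytope}

Let $d \geq 2$ and $\Cc=\conv\{\pm\eb_1,\ldots,\pm\eb_d\}$.
We need a quantitative form of the familiar stacking operation.

\begin{Lemma}\label{stack}
Let $\Sigma \subset \{\pm1\}^d$. For each $\sigma \in \Sigma$, let $y^\sigma \in \RR^d$ satisfy
$$0 < \sigma \cdot y^\sigma - 1 < \sigma_i y^\sigma_i \qquad (1 \leq i \leq d).$$
Then $\Qc=\conv(\Cc \cup \{y^\sigma : \sigma \in \Sigma\})$ is a simplicial polytope
with $2d+|\Sigma|$ vertices. It is the union of $\Cc$ and the simplices
$\conv\{y^\sigma,\sigma_1\eb_1,\ldots,\sigma_d\eb_d\}$, $\sigma \in \Sigma$.
\end{Lemma}

\begin{proof}
For $\sigma \notin \Sigma$, let $F_\sigma=\conv\{\sigma_1\eb_1,\ldots,\sigma_d\eb_d\}$.
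For $\sigma \in \Sigma$ and $1 \leq i \leq d$, let $F_{\sigma,i}$ be the convex hull of
$y^\sigma$ and the points $\sigma_j\eb_j$ with $j \neq i$.
Each of these simplices $F$ lies on a hyperplane $\alpha \cdot y=1$, where
$$\alpha=\sigma \qquad \text{or} \qquad
\alpha=\sigma-\frac{\sigma \cdot y^\sigma-1}{y^\sigma_i}\,\eb_i,$$
respectively. In both cases $0<\alpha_j\sigma_j \leq 1$ for all $j$, and $\alpha \cdot y<1$
at those points $\pm\eb_j$ which are not vertices of $F$.
If $\sigma' \in \Sigma$ and $\sigma'_k \neq \sigma_k$, then
$\alpha \cdot y^{\sigma'} \leq \sigma' \cdot y^{\sigma'}-\sigma'_k y^{\sigma'}_k<1$.
Hence $F$ is a facet of $\Qc$.

The cones over these facets cover $\RR^d$, so $\Qc$ has no other facet.
This gives the first assertion. The second one follows because
the segment from the origin to $y^\sigma$ passes through
$\conv\{\sigma_1\eb_1,\ldots,\sigma_d\eb_d\}$.
\end{proof}

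\subsection{An empty cross-polytope}

Let $d$ be large. By the prime number theorem for arithmetic progressions,
there is a prime $p \equiv 3 \pmod 4$ with $d \leq p \leq (1+o(1))d$.
Paley's matrix \cite{Pal}, whose $(i,j)$ entry is the Legendre symbol of $i-j$ modulo $p$,
is skew-symmetric and has norm $\sqrt p$.
Let $S$ be a $d \times d$ principal submatrix of it.
Thus $S^{\top}=-S$, all off-diagonal entries of $S$ are $\pm1$, and $\|S\|^2 \leq p$. Set
$$\rho=\frac{p}{(d-4)^2}=\frac{1+o(1)}{d}.$$

Let $\tau$ be the odd element of $\{d,d+1\}$.
We choose $\tau_1,\ldots,\tau_d \in \{\tau-4,\tau\}$ so that $\kappa=\sum_i 1/\tau_i$ satisfies
\begin{equation}\label{kappa}
1+\rho<\kappa \leq 1+\rho+O(d^{-2}).
\end{equation}
This is possible: $\kappa \leq 1$ when all $\tau_i$ equal $\tau$,
$\kappa>1+3/d$ when all equal $\tau-4$, and changing one $\tau_i$ changes $\kappa$ by $O(d^{-2})$.

Put $T=\diag(\tau_1,\ldots,\tau_d)$ and $A=T+S$.
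The columns $v_1,\ldots,v_d$ of $A$ are odd vectors.
Since $x \cdot Ax \geq (d-4)\|x\|^2$, the matrix $A$ is invertible and
\begin{equation}\label{norm}
\|S\|\,\|A^{-1}\| \leq \sqrt{\rho}.
\end{equation}
Let $\Kc=A\,\Cc=\conv\{\pm v_1,\ldots,\pm v_d\}$. For a sign vector $\sigma$, we write
$$y^\sigma=A^{-1}\sigma, \qquad u^\sigma=(A^{\top})^{-1}\sigma, \qquad
q(\sigma)=\sigma \cdot y^\sigma=\sigma \cdot u^\sigma.$$
Then $u^\sigma \cdot v_i=\sigma_i$, and
\begin{equation}\label{coord}
\tau_i y^\sigma_i=\sigma_i-(Sy^\sigma)_i, \qquad
\tau_i u^\sigma_i=\sigma_i+(Su^\sigma)_i.
\end{equation}

\begin{Lemma}\label{typical}
Every sign vector satisfies $q(\sigma)>1$. All but $o(2^d)$ sign vectors satisfy
\begin{equation}\label{good}
q(\sigma)<1+\frac{1}{4d}, \qquad \sigma_i y^\sigma_i \geq \frac{1}{3d}, \qquad
\sigma_i u^\sigma_i \geq \frac{1}{3d} \qquad (1 \leq i \leq d).
\end{equation}
\end{Lemma}

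\begin{proof}
Let $R=T^{-1/2}ST^{-1/2}$ and $x=T^{-1/2}\sigma$.
Then $R$ is skew-symmetric, $\|R\|^2 \leq \rho$ and $\|x\|^2=\kappa$.
The symmetric part of $(I+R)^{-1}$ is $(I+R^{\top}R)^{-1}$, so
$$q(\sigma)=x \cdot (I+R)^{-1}x=x \cdot (I+R^{\top}R)^{-1}x.$$
For $0 \leq \lambda \leq \rho$ we have $1/(1+\rho) \leq 1/(1+\lambda) \leq 1-\lambda+\rho^2$.
Therefore, by \eqref{kappa},
$$1<\frac{\kappa}{1+\rho} \leq q(\sigma) \leq \kappa-\|Rx\|^2+\rho^2\kappa.$$

Now choose $\sigma$ uniformly at random. The mean of $\|Rx\|^2$ is
$\sum_{i \neq j}\tau_i^{-1}\tau_j^{-2}=1/d+O(d^{-2})$.
Hence the positive variable $q(\sigma)-1$ has mean at most $\rho-1/d+O(d^{-2})=o(1/d)$.
By Markov's inequality, the first condition in \eqref{good} fails with probability $o(1)$.

By \eqref{norm}, each of $(Sy^\sigma)_i$ and $(Su^\sigma)_i$ has the form $a \cdot \sigma$
for a fixed vector $a$ with $\|a\|^2 \leq \rho$. Hoeffding's inequality shows that
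$|a \cdot \sigma|>1/2$ has probability at most $2e^{-1/(8\rho)}$.
So, with probability $1-o(1)$, all these $2d$ numbers lie in $[-1/2,1/2]$.
The other conditions then follow from \eqref{coord}.
\end{proof}

\begin{Lemma}\label{emptyK}
The only odd vectors in $\Kc$ are $\pm v_1,\ldots,\pm v_d$.
\end{Lemma}

\begin{proof}
Suppose that $z \in \Kc$ is another odd vector. Then $|z_j|<\tau_j$ for all $j$.
Let $\sigma$ be the vector of signs of $z$, and write $u=u^\sigma$ and $q=q(\sigma)$.
Since $u \cdot v_i=\pm1$ for all $i$, we have
\begin{equation}\label{uz}
1 \geq u \cdot z=\sum_{j=1}^d \sigma_ju_j|z_j|.
\end{equation}
If $\sigma_ju_j \geq 0$ for all $j$, the right-hand side is at least $q>1$, which is impossible.

Thus $\sigma_ju_j<0$ for some $j$. By \eqref{coord}, any such $j$ satisfies $|(Su)_j|>1$.
Since $\|Su\|^2 \leq \rho d<2$, the index $j$ is unique. Using \eqref{coord} again, we get
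$$\tau_j|u_j|=-1-\sigma_j(Su)_j \leq -1+\sum_{k \neq j}|u_k|=-1+q+|u_j|.$$
Hence $u \cdot z \geq q-(|z_j|-1)|u_j|>q-(\tau_j-1)|u_j| \geq 1$,
contradicting \eqref{uz}.
\end{proof}

\subsection{A proof of Theorem \ref{main}}

Let $\Sigma$ be the set of sign vectors satisfying \eqref{good}, and let
$\Pc=\conv(\Kc \cup \Sigma)$. By Lemma \ref{typical}, we may apply Lemma \ref{stack}
to $A^{-1}\Pc$. Thus $\Pc$ is simplicial and has $2d+|\Sigma|=(1-o(1))2^d$ vertices.

It remains to show that every odd vector $z \in \Pc$ is a vertex.
For $z \in \Kc$ this is Lemma \ref{emptyK}. Otherwise, Lemma \ref{stack} expresses $z$
as a convex combination
$$z=\lambda\sigma+\sum_{i=1}^d\lambda_i\sigma_iv_i \qquad
\text{with } \sigma \in \Sigma \text{ and } \lambda>0.$$
The $k$th coordinate of $\sigma_iv_i$, multiplied by $\sigma_k$, is at least $-1$.
Hence $\sigma_kz_k>-1$, and so $\sigma_kz_k \geq 1$ because $z_k$ is odd.
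As $\sigma_ku^\sigma_k>0$ for all $k$, it follows that
$$q(\sigma) \leq u^\sigma \cdot z=\lambda q(\sigma)+1-\lambda.$$
Since $q(\sigma)>1$, this forces $\lambda=1$, i.e., $z=\sigma$. \qed

\section{Hollow simplicial polytopes with $2^d$ vertices}

A {\em skew Hadamard matrix} of order $d$ is a $d \times d$ matrix $I+S$ with entries $\pm1$
such that $S^{\top}=-S$ and $SS^{\top}=(d-1)I$.
One exists whenever $d-1$ is a prime power congruent to $3$ modulo $4$ (\cite{Pal}).
With such a matrix, the upper bound $2^d$ is reached exactly.

\begin{Theorem}\label{exact}
Let $d$ be the order of a skew Hadamard matrix. If $d$ is sufficiently large, then
$\hs(\ZZ^d)=2^d$.
\end{Theorem}

\subsection{The construction}

Fix a skew Hadamard matrix $I+S$ of order $d$. Set $B=\binom d2$ and $A_0=(d-1)I+S$, so that
$A_0^{-1}=((d-1)I-S)/(2B)$. For a sign vector $\sigma$, let
$$h_i(\sigma)=|\{j : \sigma_i\sigma_jS_{ij}=-1\}|, \qquad g_i(\sigma)=d-1-h_i(\sigma).$$
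We omit $\sigma$ when it is clear. We have $\sigma_i(S\sigma)_i=g_i-h_i$, and
skew-symmetry gives $\sum_ih_i=\sum_ig_i=B$. Moreover,
\begin{equation}\label{A0}
(A_0^{-1}\sigma)_i=\frac{\sigma_ih_i}{B}, \qquad
((A_0^{\top})^{-1}\sigma)_i=\frac{\sigma_ig_i}{B}.
\end{equation}
If $h_k \leq 3$, then $\sigma$ agrees with $\sigma_k$ times the $k$th row of $S$
outside at most four coordinates. Since the rows of $S$ are orthogonal, we obtain
\begin{equation}\label{near}
h_k \leq 3 \quad \Longrightarrow \quad g_i-h_i=O(1) \;\text{ for all } i \neq k.
\end{equation}
In particular, each $\sigma$ has at most one index $k$ with $h_k \leq 3$.

In this section we put
$$A=A_0-\diag(2,2,0,\ldots,0),$$
and $v_1,\ldots,v_d$ denote the columns of this matrix.
Let $c_k=S\eb_k+\eb_k$. The vectors $\pm c_k$ are exactly the sign vectors with $h_k=d-1$.
As the $c_k$ are mutually orthogonal, the set
$$V=\{\pm v_1,\ldots,\pm v_d\} \cup \bigl(\{\pm1\}^d \setminus \{\pm c_1,\ldots,\pm c_d\}\bigr)$$
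consists of $2^d$ odd vectors. Let $\Pc=\conv V$.

\begin{Lemma}\label{hollow}
The polytope $\Pc$ contains every sign vector, and its interior contains no odd vector.
\end{Lemma}

\begin{proof}
The sign vector $S\eb_k-\eb_k$ has $h_k=0$, so it belongs to $V$ by \eqref{near}.
The point $c_k$ lies between it and $v_k$. As $V=-V$, the first assertion follows.

Let $\Kc_0=A_0\,\Cc=\{z : \|A_0^{-1}z\|_1 \leq 1\}$.
By \eqref{A0}, it contains every sign vector. It also contains $v_k$, which lies
on the segment from $c_k$ to $A_0\eb_k$. Hence $\Pc \subset \Kc_0$.
If $z$ is an odd vector with signs $\sigma$, then \eqref{A0} yields
$\|A_0^{-1}z\|_1 \geq \sigma \cdot A_0^{-1}z=\sum_ig_i|z_i|/B \geq 1$.
So $z$ is not in the interior of $\Kc_0$.
\end{proof}

We will need the coordinates of the sign vectors in the basis $v_1,\ldots,v_d$. Write
$$Y(\sigma)=BA^{-1}\sigma, \qquad p_i(\sigma)=\sigma_iY_i(\sigma), \qquad
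E(\sigma)=\sum_{i=1}^dp_i(\sigma)-B.$$

\begin{Lemma}\label{estimates}
For every sign vector $\sigma$ we have
\begin{align}
p_i&=\frac{d}{d-2}\,h_i+O(d^{-1}) && (i=1,2), \label{p12}\\
p_i&=h_i-\frac{\sigma_i\sigma_1S_{i1}\,p_1+\sigma_i\sigma_2S_{i2}\,p_2}{B}=h_i+O(d^{-1})
&& (i \geq 3), \label{p3}\\
E&=\frac{4(g_1h_1+g_2h_2)}{(d-1)(d-2)}+O(d^{-2}). \label{E}
\end{align}
Furthermore, $1/2 \leq E \leq 5/2$ when $d$ is large.
\end{Lemma}

\begin{proof}
The equation $AY=B\sigma$ can be rewritten as
\begin{equation}\label{Y}
Y=BA_0^{-1}\sigma+2A_0^{-1}(Y_1\eb_1+Y_2\eb_2).
\end{equation}
Its first two coordinates read
$(1-2/d)Y_i=\sigma_ih_i-(S_{i1}Y_1+S_{i2}Y_2)/B$.
They give $Y_1,Y_2=O(d)$ and then \eqref{p12}. The other coordinates give \eqref{p3}.
Taking the inner product of \eqref{Y} with $\sigma$ and using \eqref{A0}, we find
$E=2(g_1p_1+g_2p_2)/B$, which implies \eqref{E}.

Finally, $4g_ih_i=(d-1)^2-(S\sigma)_i^2$ and $\|S\sigma\|^2=d(d-1)$. Hence
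$$(d-1)(d-2) \leq 4(g_1h_1+g_2h_2) \leq 2(d-1)^2,$$
and the bounds on $E$ follow.
\end{proof}

\subsection{A proof of Theorem \ref{exact}}

By Lemma \ref{hollow}, every point of $V$ lies on the boundary of $\Pc$.
It is therefore enough to show that the points of $V$ on any supporting hyperplane $H$ of $\Pc$
are linearly independent. Indeed, $\Pc$ is then simplicial with vertex set $V$.

The origin is an interior point of $\Pc$, so we may write
$H=\{z : \alpha \cdot A^{-1}z=1\}$, where $\alpha \cdot A^{-1}z \leq 1$ on $\Pc$.
Evaluating at $\pm v_i$, we see that $\alpha \in [-1,1]^d$. Let $J=\{i : |\alpha_i|<1\}$.
If $J$ were empty, then $\alpha$ would be a sign vector, hence a point of $\Pc$, with
$\alpha \cdot A^{-1}\alpha=1+E(\alpha)/B>1$. Thus $J \neq \emptyset$.

Among the points $\pm v_i$, those on $H$ are the $\alpha_iv_i$ with $i \notin J$.
So our task is to show that the restrictions $Y(\sigma)|_J$,
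for the sign vectors $\sigma \in V \cap H$, are linearly independent.

A sign vector $\sigma$ lies on $H$ if and only if
\begin{equation}\label{onH}
\sum_{i=1}^d(1-\alpha_i\sigma_i)\,p_i(\sigma)=E(\sigma).
\end{equation}
By Lemma \ref{estimates}, the terms with $h_i \geq 1$ are nonnegative.
There is at most one other term, and it is $O(d^{-1})$.
Hence every term is at most $3$. Consequently,
\begin{equation}\label{small}
\sigma \in H \text{ and } \alpha_k\sigma_k \leq 0 \quad \Longrightarrow \quad h_k(\sigma) \leq 3.
\end{equation}

\smallskip

\noindent{\em One sign vector.}
Let $\sigma \in V \cap H$ and suppose that $Y(\sigma)|_J=0$.
Then $h_k(\sigma)=0$ for every $k \in J$, so $J=\{k\}$ for some $k$.
By \eqref{near} and \eqref{small}, we have $\alpha_i=\sigma_i$ for all $i \neq k$.
Now \eqref{onH} says that $E(\sigma)=0$, a contradiction.

\smallskip

\noindent{\em Two or more sign vectors.}
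Let $\sigma,\sigma' \in V \cap H$ be distinct. Whenever $\sigma_k \neq \sigma'_k$,
\eqref{small} shows that $h_k(\sigma) \leq 3$ or $h_k(\sigma') \leq 3$.
Hence $\sigma$ and $\sigma'$ differ in at most two coordinates.
Let $k$ be one of them, and assume without loss of generality that $h:=h_k(\sigma) \leq 3$.
By \eqref{near}, we have $(S\sigma)_i=O(1)$, and hence also $(S\sigma')_i=O(1)$, for $i \neq k$.
So both $\sigma$ and $\sigma'$ satisfy
\begin{equation}\label{half}
h_i=\frac d2+O(1), \quad p_i=\frac d2+O(1), \quad 4g_ih_i=(d-1)^2+O(1) \qquad (i \neq k).
\end{equation}
In particular, they differ in the $k$th coordinate only.
Three sign vectors cannot differ pairwise in exactly one coordinate,
so $V \cap H$ contains no third sign vector.

We have $h_k(\sigma')=d-1-h$, and $h \geq 1$ because $\sigma' \neq \pm c_k$.
The product $g_kh_k$ is the same for $\sigma$ and $\sigma'$. Thus \eqref{E} and \eqref{half} give
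\begin{equation}\label{EE}
E(\sigma')=E(\sigma)+O(d^{-2}).
\end{equation}
All $p_i(\sigma)$ and $p_i(\sigma')$ are positive. So $Y_i(\sigma)/Y_i(\sigma')$ is
negative for $i=k$ and positive for $i \neq k$.
Hence $Y(\sigma)|_J$ and $Y(\sigma')|_J$ are linearly independent unless
$k \notin J$ or $J=\{k\}$. We exclude both cases.

Suppose that $k \notin J$. Then $\alpha_k=\sigma'_k$ by \eqref{small}.
Comparing \eqref{onH} for $\sigma$ and $\sigma'$ by means of \eqref{half}, we obtain
$$E(\sigma)=2p_k(\sigma)+(1+O(d^{-1}))E(\sigma').$$
As $p_k(\sigma) \geq 1-O(d^{-1})$, this contradicts \eqref{EE}.

Suppose that $J=\{k\}$. Then $\alpha_i=\sigma_i=\sigma'_i$ for $i \neq k$ by \eqref{small},
and \eqref{onH} yields
\begin{equation}\label{two}
\frac{E(\sigma)}{p_k(\sigma)}+\frac{E(\sigma')}{p_k(\sigma')}
=(1-\alpha_k\sigma_k)+(1+\alpha_k\sigma_k)=2.
\end{equation}
The second fraction is positive and $O(d^{-1})$.
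If $k \leq 2$, then $E(\sigma)=1+O(d^{-1})$ by \eqref{E} and \eqref{half},
so the left-hand side of \eqref{two} is at most $1+O(d^{-1})$.
Hence $k \geq 3$, and
$$E(\sigma)=\frac{2(d-1)}{d-2}+O(d^{-2})=2+\frac2d+O(d^{-2}).$$
Since $p_k(\sigma)=h+O(d^{-1})$, the equation \eqref{two} now forces $h=1$.
Thus at most one of the signs $\sigma_k\sigma_1S_{k1}$ and $\sigma_k\sigma_2S_{k2}$ equals $-1$.
By \eqref{p3} and \eqref{half}, it follows that $p_k(\sigma) \leq 1+O(d^{-2})$.
The first fraction in \eqref{two} is then at least $2+2/d-O(d^{-2})$,
which exceeds $2$ for large $d$. This contradiction completes the proof. \qed

\section{Empty polytopes with vertices in general position}

The polytopes above have most of their vertices on two hyperplanes.
For $\hg(\ZZ^d)$ we need a different family.

\begin{Theorem}\label{gp}
There is a constant $c>0$ such that, for all sufficiently large $d$,
some empty integral polytope of dimension $d$ has its vertices in general position
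and has at least $c\,d^2/(\log d)^{3/2}$ of them.
In particular, $\hg(\ZZ^d)=d^{2+o(1)}$.
\end{Theorem}

We will take random points of a random lattice of rank about $d/\log d$ and
append generic coordinates. Averaging over lattices was used by Kantor \cite{Kan}
to find empty simplices of large width. We also use Gaussian measures on lattices,
as in Banaszczyk \cite{Ban}, and the sampling argument of Maurey \cite{Pis}.

\subsection{How to choose random lattice points}

Let $\Lambda \subset \RR^n$ be a random lattice of determinant $1$, distributed according to the
$\mathrm{SL}_n(\RR)$-invariant probability measure.
Its dual $\Lambda^*$ has the same distribution. We recall the mean value theorem of Siegel and Rogers.

\begin{Lemma}\label{rogers}{\em (\cite{Sie}, \cite{Rog})}
Let $1 \leq k \leq n-1$, and let $F$ be a nonnegative Borel function on $(\RR^n)^k$.
The expectation of $\sum F(v_1,\ldots,v_k)$, summed over all linearly independent
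$k$-tuples in $\Lambda$, equals the Lebesgue integral of $F$.
\end{Lemma}

Let $n$ be large, and put
$$M=\Bigl\lfloor \frac{n}{100\log n} \Bigr\rfloor, \qquad s=\frac{\sqrt M}{20}, \qquad
\ell=\frac{\sqrt n}{5}, \qquad \theta=\frac{10}{s\sqrt n}.$$
Note that $s \to \infty$. Fix $t \in \RR^n$ with $\|t\|=2s\sqrt n$, and consider the Gaussian density
$$f(x)=s^{-n}e^{-\pi\|x-t\|^2/s^2}.$$
Its Fourier transform has absolute value $\varphi(\eta)=e^{-\pi s^2\|\eta\|^2}$.

Call $\Lambda$ {\em regular} if every nonzero vector of $\Lambda^*$ has length at least $\ell$.
A ball of radius $a\sqrt n$ has volume at most $(a\sqrt{2\pi e})^n$.
So Lemma \ref{rogers} with $k=1$ shows that $\Lambda$ is regular with probability $1-o(1)$.

\begin{Lemma}\label{anti}
Let $\Lambda$ be regular and $Z=\sum_{x \in \Lambda}f(x)$. Then $|Z-1| \leq e^{-n}$.
The probability measure $f/Z$ on $\Lambda$ gives mass at most $\theta$
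to every proper affine subspace of $\RR^n$.
\end{Lemma}

\begin{proof}
By a packing argument, a coset $\Lambda^*+w$ has at most $(j+2)^n$ points of length less than
$(j+1)\ell/2$. Hence
\begin{equation}\label{tail}
\sum_{\eta \in \Lambda^*+w,\ \|\eta\| \geq \ell/2}\varphi(\eta)
\leq \sum_{j \geq 1}(j+2)^ne^{-\pi s^2j^2n/100} \leq e^{-n}.
\end{equation}
The first assertion follows by Poisson summation.

The points of $\Lambda$ in a proper affine subspace satisfy an equation $\xi \cdot x=b$
with $0 \neq \xi \in \Lambda^*$ and $b \in \ZZ$. On $\Lambda$, the indicator function
of this equation is $\int_0^1e^{2\pi\sqrt{-1}\,a(\xi \cdot x-b)}\,da$.
So Poisson summation gives
\begin{equation}\label{poisson}
\sum_{x \in \Lambda,\ \xi \cdot x=b}f(x) \leq \int_0^1\sum_{\eta \in \Lambda^*}\varphi(a\xi-\eta)\,da.
\end{equation}
By \eqref{tail}, the terms with $\|a\xi-\eta\| \geq \ell/2$ contribute at most $e^{-n}$.

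The open ball of radius $\ell/2$ about the origin embeds in $\RR^n/\Lambda^*$, and
the closed geodesic $a \mapsto a\xi$ crosses it along finitely many chords.
The remaining terms contribute at most the largest mean value of $\varphi$ on such a chord.
If a chord has distance at least $\ell/4$ from the origin, then $\varphi \leq e^{-n}$ on it.
Otherwise its length is at least $\sqrt3\,\ell/2$, while the integral of $\varphi$ along any line
is at most $1/s$. Thus the right-hand side of \eqref{poisson} is at most
$6/(s\sqrt n)+e^{-n} \leq Z\theta$.
\end{proof}

Let $N \leq n^3$. When $\Lambda$ is regular, we choose $x_1,\ldots,x_N \in \Lambda$
independently according to $f/Z$. From now on, every event and every expectation
is restricted to regular $\Lambda$.

Let $\gamma_1,\gamma_2,\ldots$ be independent random vectors of $\RR^n$ with density $f$.
For $k \leq M$ we have $Z^{-k} \leq 2$. So, for nonnegative $F$ and $G$, Lemma \ref{rogers} gives
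\begin{align}
\EE\,F(x_1,\ldots,x_k)\,\mathbf 1_{\{x_1,\ldots,x_k \text{ lin.\ indep.}\}}
&\leq 2\,\EE\,F(\gamma_1,\ldots,\gamma_k), \label{T1}\\
\EE\sum_{v}G(x_1,\ldots,x_k,v)
&\leq 2\,\EE\int_{\RR^n}G(\gamma_1,\ldots,\gamma_k,v)\,dv, \label{T2}
\end{align}
where the sum runs over those $v \in \Lambda$ for which $x_1,\ldots,x_k,v$ are linearly independent.

We record two elementary estimates.
First, for $0 \neq b \in \RR^k$, the density of $\sum_jb_j\gamma_j$ is at most $(s\|b\|)^{-n}$.
Second, for $k \leq M$ and $\lambda \in \RR^k$,
\begin{equation}\label{count}
\sum_{b \in \ZZ^k,\ \|b-\lambda\|_\infty \geq 1/2}(s\|b-\lambda\|)^{-n}
\leq \sum_{j \geq 1}(j+2)^k\Bigl(\frac{2}{sj}\Bigr)^n \leq e^{-n}.
\end{equation}

\begin{Lemma}\label{randomempty}
With probability $1-o(1)$, the points $x_1,\ldots,x_N$ are distinct vertices of
$\Qc=\conv\{x_1,\ldots,x_N\}$, and $\Qc$ contains no other point of $\Lambda$.
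\end{Lemma}

\begin{proof}
Note that $N^M \leq e^{0.03n}$.

\smallskip

\noindent{\em Step 1.}
Call a tuple {\em primitive} if it is part of a basis of $\Lambda$.
We show that, with probability $1-o(1)$, any $M$ of the points $x_1,\ldots,x_N$ form a primitive tuple.

Let $0 \leq k<M$, and suppose that $x_1,\ldots,x_k$ is primitive while $x_1,\ldots,x_{k+1}$ is not.
One possibility is that $x_{k+1}=\sum_{j \leq k}b_jx_j$ with $b \in \ZZ^k$.
By \eqref{T1}, its probability is at most $4\sum_b\EE\,f(\sum_jb_j\gamma_j)$.
Each expectation here is the density of $\gamma_{k+1}-\sum_jb_j\gamma_j$ at the origin.
So this probability is at most $4e^{-n}$ by \eqref{count}.

The other possibility is that $x_{k+1}=av+\sum_{j \leq k}b_jx_j$, where $v \in \Lambda$
is outside the span of $x_1,\ldots,x_k$, and $a \geq 2$ and $0 \leq b_j<a$ are integers.
By \eqref{T2}, its probability is at most $4\sum_{a \geq 2}a^{k-n} \leq 2^{-n/2}$.
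Summing over the at most $2N^M$ tuples of distinct indices proves the claim.

\smallskip

\noindent{\em Step 2.}
Each of the inequalities
$$\|\gamma_1-t\| \leq s\sqrt n, \qquad (\gamma_2-t) \cdot (\gamma_1-t)<\|\gamma_1-t\|^2$$
fails with probability exponentially small in $n$.
By Step 1 and \eqref{T1}, with probability $1-o(1)$ they hold for all pairs $x_i,x_j$ with $i \neq j$.
Then $0 \notin \Qc$, and the $x_j$ are distinct vertices of $\Qc$.

\smallskip

\noindent{\em Step 3.}
Assume the conclusions of Steps 1 and 2, and let $z \in \Qc \cap \Lambda$ be different from all $x_j$.
Write $z$ as a convex combination of the $x_j$, and sample $M$ of these points independently,
using the coefficients as probabilities.
The expected squared distance from their average to $z$ is at most $s^2n/M=n/400$.
Hence $z$ lies within distance $\sqrt n/20$ of one of the at most $N^M$ averages
$(x_{j_1}+\cdots+x_{j_M})/M$. A ball of this radius has volume at most $4^{-n}$.

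Fix the indices $j_1,\ldots,j_M$. After relabeling, the average is
$y=\sum_{j \leq k}\lambda_jx_j$ with $k \leq M$, $\lambda_j>0$ and $\sum_j\lambda_j=1$.
By \eqref{T2}, a point of $\Lambda$ outside the span of $x_1,\ldots,x_k$
lies within $\sqrt n/20$ of $y$ with probability at most $2 \cdot 4^{-n}$.

If $z$ is in this span, then $z=\sum_{j \leq k}b_jx_j$ with $b \in \ZZ^k$ by Step 1.
The vector $b$ is neither zero nor a unit coordinate vector,
and at most one $\lambda_j$ exceeds $1/2$. So $\|b-\lambda\|_\infty \geq 1/2$.
By \eqref{T1} and \eqref{count}, the probability that
$\|\sum_j(b_j-\lambda_j)x_j\| \leq \sqrt n/20$ for some such $b$ is at most $2e^{-n}4^{-n}$.

Altogether, such a point $z$ exists with probability at most $3N^M4^{-n}=o(1)$.
\end{proof}

\subsection{A proof of Theorem \ref{gp}}

Let $n=\lfloor d/\log d \rfloor$ and $N=\lfloor d/(1000\,\theta) \rfloor$.
Since $\theta$ has order $(\log d)^{3/2}/d$, there is a constant $c>0$ with
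$$c\,d^2/(\log d)^{3/2} \leq N \leq d^2 \leq n^3.$$

Suppose that some $d+1$ of the points $x_1,\ldots,x_N$ do not affinely span $\RR^n$.
Then the affine span of some $n$ of them contains the remaining $m=d+1-n \geq d/2$.
By Lemma \ref{anti}, this has probability at most
$$N^n\binom Nm\theta^m \leq e^{2d}\Bigl(\frac{eN\theta}{m}\Bigr)^m
\leq e^{2d}\Bigl(\frac{2e}{1000}\Bigr)^{d/2}=o(1).$$
We may therefore fix $\Lambda$ and $x_1,\ldots,x_N$ so that the conclusion of
Lemma \ref{randomempty} holds and any $d+1$ of the points affinely span $\RR^n$.
Identify $\Lambda$ with $\ZZ^n$.

Consider points $(x_j,w_j)$ with $w_j \in \ZZ^{d-n}$.
For any $d+1$ indices, the matrix with rows $(1,x_j)$ has rank $n+1$.
So the determinant of the matrix with rows $(1,x_j,w_j)$ is a nonzero polynomial
in the coordinates of the $w_j$.
Choose the $w_j$ so that none of these finitely many polynomials vanishes,
and let $\Pc \subset \RR^d$ be the convex hull of the points $(x_j,w_j)$.
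These points are in general position.

The polytope $\Pc$ projects onto $\Qc$, and its fiber over the vertex $x_j$ is
the single point $(x_j,w_j)$. Hence this point is a vertex of $\Pc$.
Every integer point of $\Pc$ projects to some $x_j$, so $\Pc$ is empty.
The last assertion of the theorem follows from the upper bound
$O(d^2(\log d)^3)$ of \cite{AD}. \qed

\begin{Remark}{\em
(a) Skew Hadamard matrices are conjectured to exist in every order divisible by $4$.
If so, Theorem \ref{exact} applies to all large multiples of $4$.
We do not know whether $\hs(\ZZ^d)=2^d$ for every large $d$. \\
(b) Theorem \ref{gp} determines $\hg(\ZZ^d)$ only up to a power of $\log d$.
We do not know whether its order is exactly $d^2$.
}\end{Remark}

\end{document}
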